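\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EI}{\mathrm{EI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Optimal Coarse-Graining for Generalized Emergence:\\
A Sharp Capacity Law and the Cost of Dynamical Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A system shows generalized emergence when an admissible, nontrivial coarse-graining functor improves a chosen attribute. This criterion does not say when such a functor exists, how large the improvement can be, or how to find it. We study these questions for effective information on Markov chains with $N$ states. When all partitions are admissible, we determine the sharp relation between channel capacity and optimal macroscopic effective information. Capacity $c\ln N$ guarantees effective information $\lambda(c)\ln N-O(\ln\ln N)$ for an explicit function $\lambda$. A deterministic polynomial-time algorithm attains this value, and $\lambda(c)$ cannot be increased for any $c$. In particular, the largest amount of capacity that no coarse-graining can recover is $\frac14\ln N+O(\ln\ln N)$. When admissibility requires dynamical closure, the situation is different. It is NP-hard to distinguish chains with an exactly closed coarse-graining of gain $(1-\varepsilon)\ln N$ from chains in which every nontrivial coarse-graining with closure defect below $1/6$ lowers effective information. Three chains with asymptotically equal capacities and different optimal gains illustrate the results.
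\end{abstract}

\noindent\textbf{Keywords:} generalized emergence; causal emergence; coarse-graining; functors; channel capacity; lumpability; computational complexity.

\section{Introduction}
A coarse description of a system can be more informative about its dynamics than a detailed one. Hoel, Albantakis, and Tononi made this observation quantitative by comparing the effective information of a Markov chain before and after its states are grouped \cite{Hoel2013}. Liu and Zhang recently placed such comparisons in a categorical framework \cite{LZ}. Their descriptions are categories, their coarse-grainings are functors, and their criterion is
\begin{equation}\label{eq:criterion}
\mathrm{Emergence}_P(Q)\iff \mathrm{Adm}(Q)\wedge\mathrm{Nontrivial}(Q)\wedge\mathrm{Lift}_P(Q).
\end{equation}
They call a coarse-graining optimal if it maximizes the attribute $P$ within the admissible class. Among the tasks they leave open are concrete admissible classes, the precise meaning of nontriviality, and a search algorithm. Without these, \eqref{eq:criterion} can test a proposed functor but says little about whether a system has one.

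Several lines of work address the search for effective information. Greedy, gradient, and spectral methods have been applied to networks \cite{Klein2020,Griebenow2019}. Zhang et al.\ estimate the available improvement from singular values \cite{Zhang2025}, and an exact theory exists for linear Gaussian systems \cite{Liu2024}. We know of no worst-case guarantee for general finite chains. The closest theoretical work is that of Hoel \cite{Hoel2017}. He observed that channel capacity bounds the effective information of every macroscale, and argued from examples that the bound is approached as more kinds of macroscopic model are allowed. How close coarse-graining itself must come was left undetermined.

Related questions arise in information theory and in verification. Bhatt et al.\ bound the information that survives quantization of a channel output, for a fixed input distribution \cite{Bhatt2021}. In our problem a single partition determines both the inputs and the output cells. NP-hardness is known for the information bottleneck \cite{Bruno2026} and for problems about approximate bisimulation \cite{Kiefer2021,Spork2024}. The coarsest exact lumping that refines a given partition, however, can be found efficiently \cite{Derisavi2003}. None of these results decides whether some closed coarse-graining raises effective information.

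This paper makes the following contributions.
\begin{enumerate}
\item We determine the least optimal effective information compatible with a given capacity, up to $O(\ln\ln N)$ (Theorem~\ref{thm:main}). The largest gap between the two is $(\frac14+o(1))\ln N$.
\item We attain this bound with a deterministic polynomial-time algorithm. This gives a sufficient condition for \eqref{eq:criterion} together with a witness, and an approximation guarantee for the optimal gain (Corollary~\ref{cor:gap}).
\item We prove that, under exact or approximate closure, the existence of a witness is NP-hard to decide. The optimal gain, which lies in $[0,\ln N]$, is NP-hard even to distinguish between $0$ and at least $(1-\varepsilon)\ln N$ (Theorem~\ref{thm:hard}).
\end{enumerate}
Section~2 constructs the functors and proves the theorems, Section~3 gives examples, and Section~4 discusses their scope.

\section{Theories}
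\subsection{Descriptions, Functors, and Admissible Classes}
\subsubsection{Mechanisms and Their Attribute}
Let $K$ be a row-stochastic matrix on a set $\Omega$ of $N\ge3$ states, and put $L=\ln N$. Information is measured in nats. For a distribution $p$ on $\Omega$, let $I(p,K)$ be the mutual information between $X\sim p$ and its successor $Y\sim K(X,\cdot)$. Write $U_S$ for the uniform distribution on $S$. The effective information and the capacity are
\[
\EI(K)=I(U_\Omega,K),\qquad C(K)=\max_p I(p,K).
\]
For a partition $\pi$ of $\Omega$, let $\pi(x)$ be the block containing $x$, and let $K_\pi(x,B)=\sum_{y\in B}K(x,y)$. As in \cite{Hoel2013,Hoel2017}, the macroscopic mechanism is the block average
\[
K^\pi(A,B)=\frac1{|A|}\sum_{x\in A}K_\pi(x,B),\qquad A,B\in\pi .
\]
Its effective information is computed with the uniform distribution on blocks. The \emph{gain} of $\pi$ is $\EI(K^\pi)-\EI(K)$. Let $\EI^\star(K)$ be the maximum of $\EI(K^\pi)$ over all partitions, including the discrete one. A uniform intervention on blocks induces a distribution on states, so data processing gives Hoel's bound
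\begin{equation}\label{eq:hoel}
\EI(K)\le\EI^\star(K)\le C(K)\le L .
\end{equation}

\begin{definition}[Closure]
A partition $\pi$ is $\delta$-closed if, for every state $x$, the total variation distance between $K_\pi(x,\cdot)$ and $K^\pi(\pi(x),\cdot)$ is at most $\delta$.
\end{definition}
This is the closure defect of \cite{LZ}, measured in total variation. The case $\delta=0$ is lumpability \cite{KS}. We consider two admissible classes: all partitions, and the $\delta$-closed partitions.

\subsubsection{Explicit Coarse-Graining Functors}
Let $\mathcal T(\Omega)$ be the category whose objects are states and whose morphisms are finite sequences $(x_0,\dots,x_j)$ from $x_0$ to $x_j$, composed by concatenation. The designated mechanism is the weight $K(x,y)$ on each one-step arrow. Let $\mathcal D(K)$ be the category with objects $\ast$ and $\Omega$ whose morphisms are $\mathrm{id}_\ast$, the distributions $p:\ast\to\Omega$, and the matrices $K^j:\Omega\to\Omega$ for $j\ge0$. Let $\Pi$ be the state--block incidence matrix of $\pi$.

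\begin{proposition}\label{prop:functor}
Applying $\pi$ to each entry of a sequence defines a functor $\mathcal T(\Omega)\to\mathcal T(\pi)$. A functor $\mathcal D(K)\to\mathcal D(K^\pi)$ with $p\mapsto p\Pi$ and $K\mapsto K^\pi$ exists exactly when $\pi$ is $0$-closed. Either functor is an equivalence exactly when $\pi$ is discrete.
\end{proposition}
\begin{proof}
The first map preserves identities and concatenation. The second functor requires $pK\Pi=p\Pi K^\pi$ for all $p$, which is $0$-closure. Conversely, $0$-closure gives $K^j\Pi=\Pi(K^\pi)^j$. Since $\Pi$ has independent columns, $K^j\mapsto(K^\pi)^j$ is well defined, and composition is preserved.

For discrete $\pi$ both functors are isomorphisms. Suppose that $\pi(x)=\pi(x')$ with $x\ne x'$. The identity of $\pi(x)$ is not the image of a sequence from $x$ to $x'$, so the first functor is not full. The point masses at $x$ and $x'$ have the same image, so the second is not faithful.
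\end{proof}

An admissible partition therefore satisfies \eqref{eq:criterion} for $P=\EI$ exactly when its gain is positive. We call such a partition a \emph{witness}.

\subsection{The Sharp Capacity Law}
Define $\Lambda(0)=0$ and
\begin{equation}\label{eq:Lambda}
\Lambda(v)=
\begin{cases}
v\left(2+\ln\frac1{4v}\right), & 0<v\le\frac14,\\[2pt]
v\left(1+e^{1-4v}\right), & \frac14\le v\le\frac12,\\[2pt]
v+(1-v)/e, & \frac12\le v\le1.
\end{cases}
\end{equation}
This is a continuous increasing bijection of $[0,1]$ with $\Lambda'\ge1-1/e$. Its inverse $\lambda$ is therefore $1.6$-Lipschitz. In the next theorem, arithmetic operations, logarithms, and exponentials are counted at unit cost.

\begin{theorem}[Capacity law]\label{thm:main}
Let $N\ge3$.
\begin{enumerate}
\item[(i)] A deterministic algorithm, running in time polynomial in $N$, finds for every $K$ a partition $\pi$ with
\begin{equation}\label{eq:lower}
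\EI(K^\pi)\ge L\,\lambda\bigl(C(K)/L\bigr)-5\ln L-12 .
\end{equation}
At most a fraction $1/L$ of the blocks of $\pi$ are not singletons.
\item[(ii)] For every $v\in(0,1)$ there is an $N$-state chain $K$ with
\[
\EI^\star(K)\le vL+6,\qquad C(K)\ge\Lambda(v)L-2\ln L-6 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gap}
Over all $N$-state chains,
\[
\max_K\bigl(C(K)-\EI^\star(K)\bigr)=\tfrac14\ln N+O(\ln\ln N).
\]
The gain of the algorithm's partition is within $L/4+5\ln L+12$ of the optimal gain. If $\EI(K)$ is less than the right side of \eqref{eq:lower}, that partition is a witness in the class of all partitions.
\end{corollary}
\begin{proof}
By \eqref{eq:Lambda}, $\Lambda(v)-v$ has maximum $1/4$, attained at $v=1/4$. Hence $\lambda(c)\ge c-1/4$. Apply (i) with \eqref{eq:hoel}, and apply (ii) with $v=1/4$.
\end{proof}

The proof of Theorem~\ref{thm:main} reduces both parts to the same one-dimensional extremal problem, which we solve first.

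\subsection{Information Profiles}
\begin{definition}[Profile]
A profile consists of a number $\kappa\in[0,1]$ and a random variable $\sigma\in[0,\kappa]$. Its value is $V=\sup_{0\le t\le\kappa}f(t)$, where
\[
f(t)=\E\,g(t,\sigma),\qquad
g(t,s)=\begin{cases}t,&s>t,\\ (s+t-1)^+,&s\le t.\end{cases}
\]
\end{definition}
The interpretation is as follows. There are $N^\kappa$ useful inputs, and a transition carries $\sigma L$ nats about its origin. A macroscale has $N^t$ states. If $\sigma>t$, the transition identifies the macroscopic input. Otherwise $(1-t)L$ nats are lost by grouping $N$ outputs into $N^t$ cells. For $\kappa\le1/2$ the extremal problem is that of minimax-regret pricing, solved by Bergemann and Schlag \cite{BS}. The second branch of $g$ changes the answer for larger $\kappa$.

\begin{lemma}\label{lem:profile}
Every profile satisfies $\E\sigma\le\Lambda(V)$. For each $v\in(0,1)$ there is a profile with $V\le v$ and $\E\sigma=\Lambda(v)$.
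\end{lemma}
\begin{proof}
Let $G(s)=\Pr(\sigma>s)$, so that $\E\sigma=\int_0^\kappa G$ and
\begin{equation}\label{eq:f}
f(t)=tG(t)\quad(t\le\tfrac12),\qquad
f(t)=\int_{1-t}^tG(s)\,ds+(1-t)G(t)\quad(t\ge\tfrac12).
\end{equation}
For $v\in(0,1)$ put
\[
h(s)=\min(1,v/s),\qquad c=\min(\tfrac12,1-v),\qquad \gamma=\min(2v,1).
\]
Define $b\in(0,c)$ by $\int_b^c h(u)\,du/u=\gamma$. On the three intervals of \eqref{eq:Lambda}, $b$ equals $1/4$, $ve^{1-4v}$, and $(1-v)/e$, respectively. In each case
\begin{equation}\label{eq:Lb}
\Lambda(v)=v+\int_0^b h(s)\,ds .
\end{equation}

\emph{Upper bound.} Always $f(t)\ge tG(t)$. This settles $V=0$, and $V=1$ is trivial. So let $v=V\in(0,1)$; then $G\le h$. If $\kappa<1/2$, raising it to $1/2$ does not change $V$. If $\kappa\le v$, then $\E\sigma\le v\le\Lambda(v)$. We may thus assume that $a:=1-\kappa\le c$.

For $u\in[a,c]$ let
\[
w(u)=v-\int_u^{1-u}G(s)\,ds .
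\]
By \eqref{eq:f}, the constraint $f(1-u)\le v$ reads $uG(1-u)\le w(u)$. In particular $w\ge0$. Also $w(c)\ge v-(1-2c)=c\gamma$, and
\begin{equation}\label{eq:mean}
\E\sigma=\int_0^aG+v-w(a)\le v+\int_0^ah-w(a).
\end{equation}
If $a\le b$, then \eqref{eq:Lb} finishes the proof. Suppose that $a>b$. Almost everywhere on $[a,c]$,
\[
\left(\frac{w(u)}u\right)'=\frac{G(u)+G(1-u)}u-\frac{w(u)}{u^2}\le\frac{h(u)}u .
\]
Integration gives $w(a)/a\ge\gamma-\int_a^ch(u)\,du/u=\int_b^ah(u)\,du/u$. Hence $w(a)\ge\int_b^ah$, and \eqref{eq:mean} again gives $\E\sigma\le\Lambda(v)$.

\emph{Equality.} Take $\kappa=1-b$ and
\begin{equation}\label{eq:extremal}
G(s)=h(s)\quad(0\le s\le1-c),\qquad
G(1-u)=\int_b^u\frac{h(z)}z\,dz\quad(b\le u\le c).
\end{equation}
Since $h(1-c)=\gamma$, this function is continuous and nonincreasing, from $1$ to $0$. For $t\le1/2$ we have $f(t)=th(t)\le v$. For $1/2<t\le1-c$ we have $f(t)\le t\le v$. On $[b,c]$, the functions $w(u)$ and $uG(1-u)$ both equal $c\gamma$ at $c$, and both have derivative $h(u)+G(1-u)$. They therefore coincide, which means that $f(1-u)=v$. Finally $w(b)=0$, so the identity in \eqref{eq:mean}, with $a=b$, gives $\E\sigma=\Lambda(v)$.
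\end{proof}

\subsection{Constructing a Coarse-Graining}
\subsubsection{Choosing the Inputs}
The first step uses the decomposition of a distribution into uniform layers, which also underlies Li's discrete layered entropy \cite{Li2025}.

\begin{lemma}\label{lem:flat}
One can find in polynomial time a set $S\subseteq\Omega$ with $I(U_S,K)\ge C(K)-1-\ln(1+L)$.
\end{lemma}
\begin{proof}
The Blahut--Arimoto iteration, started at $U_\Omega$, has error at most $L/j$ after $j$ steps \cite{Arimoto}. It thus gives $p$ with $I(p,K)\ge C(K)-1$. Number the states so that $p_1\ge\dots\ge p_N$, and set $p_{N+1}=0$. To sample $X\sim p$, draw $T=j$ with probability $j(p_j-p_{j+1})$, and then draw $X$ uniformly from $[j]=\{1,\dots,j\}$. We obtain
\[
I(X;Y)=I(T;Y)+I(X;Y\mid T)\le I(T;X)+\max_jI(U_{[j]},K).
\]
Let $H_N=\sum_{x\le N}1/x$ and $\mu(x)=1/(xH_N)$. Then
\[
I(T;X)\le\max_jD(U_{[j]}\|\mu)\le\ln H_N\le\ln(1+L).
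\]
Take for $S$ the best of the $N$ sets $[j]$.
\end{proof}

Fix this set $S$, and let $n=|S|$. Put
\[
r(y)=\frac1n\sum_{x\in S}K(x,y),\qquad
\iota(x,y)=\ln\frac{K(x,y)}{r(y)},\qquad s(x,y)=\frac{\iota(x,y)^+}L ,
\]
where the last two are defined for $x\in S$ and $K(x,y)>0$. Since $\iota\le\ln n$, the number $\kappa=(\ln n)/L$ and the variable $\sigma=s(X,Y)$, with $X\sim U_S$, form a profile. By Lemma~\ref{lem:profile},
\begin{equation}\label{eq:IS}
I(U_S,K)=\E\,\iota(X,Y)\le L\,\E\sigma\le L\Lambda(V).
\end{equation}

\subsubsection{Grouping the Outputs}
The next lemma starts from Shannon's random-coding argument \cite{Shannon1957}. It also subdivides the decoding regions, so that transitions which cannot be decoded still contribute information.

\begin{lemma}\label{lem:code}
Let $2L^2\le e^\theta\le n$ and $M=\lfloor e^\theta/L\rfloor$. One can find in polynomial time a set $W\subseteq S$ of size $M$ and a map $\psi$ on $\Omega$ with at most $2M$ values such that, for $X\sim U_W$,
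\[
I(X;\psi(Y))\ge Lf(\theta/L)-1-\ln(48L^2).
\]
\end{lemma}
\begin{proof}
Note that $L\le e^\theta/(2L)\le M\le n$ and $\theta\le L$. Consider any $W\subseteq S$ of size $M$. Let $\rho(x|y)$ be the posterior probability of $X=x$ given $Y=y$, taken uniform on $W$ if $y$ has probability zero. Let $\hat x(y)$ maximize it.

Cut each fibre of $\hat x$ into as few pieces as possible of size at most $\ell=\lceil N/M\rceil$. There are at most $M+N/\ell\le2M$ pieces. Let $\psi(y)$ be the piece containing $y$. For a piece $B$, define a distribution on $W$ by
\[
\beta(x|B)=\frac13\Bigl(\frac1M+\ind\{x=\hat x(B)\}+\frac1{|B|}\sum_{y\in B}\rho(x|y)\Bigr).
\]
Cross-entropy bounds entropy from above, so
\begin{equation}\label{eq:var}
I(X;\psi(Y))\ge\E\ln\bigl(M\beta(X|\psi(Y))\bigr).
\end{equation}

Let $R_W(x,y)=\sum_{x'\in W\setminus\{x\}}K(x',y)/r(y)$. We claim that, for $x\in W$ and $K(x,y)>0$,
\begin{equation}\label{eq:point}
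\ln\bigl(3M\beta(x|\psi(y))\bigr)\ge Lg\bigl(\theta/L,s(x,y)\bigr)-Le^{-\theta}R_W(x,y)-\ln(16L^2).
\end{equation}
The left side is always nonnegative. There are three cases.
\begin{itemize}
\item If $R_W>e^\theta$, the right side is negative.
\item If $R_W\le e^\theta$ and $\iota>\theta$, then $x=\hat x(y)$. The left side is at least $\ln M\ge\theta-\ln(2L)$.
\item If $R_W\le e^\theta$ and $\iota\le\theta$, then $\rho(x|y)=e^\iota/(e^\iota+R_W)\ge e^{\iota-\theta}/2$. Since $\ell\le2N/M$,
\[
3M\beta(x|\psi(y))\ge\frac{M\rho(x|y)}\ell\ge\frac{M^2e^{\iota-\theta}}{4N}\ge\frac{e^{\iota+\theta-L}}{16L^2}.
\]
Here $Lg(\theta/L,s)=(\iota+\theta-L)^+$, so the claim follows.
\end{itemize}
By \eqref{eq:var} and \eqref{eq:point}, $I(X;\psi(Y))\ge\Psi(W)-\ln(48L^2)$, where
\[
\Psi(W)=\frac1M\sum_{x\in W}\ \sum_{y:K(x,y)>0}K(x,y)\Bigl[Lg\bigl(\theta/L,s(x,y)\bigr)-Le^{-\theta}R_W(x,y)\Bigr].
\]
Now let $W$ be a uniformly random $M$-subset of $S$. Since $\sum_{x'\in S}K(x',y)/r(y)=n$, the mean of $R_W(x,y)$ given $x\in W$ is at most $n(M-1)/(n-1)\le M$. Thus $\E\Psi(W)\ge Lf(\theta/L)-1$.

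The function $\Psi$ is quadratic in the indicator vector of $W$, so its mean given any partial choice of $W$ is computable in polynomial time. Choose the members one at a time, each time maximizing this conditional mean. The resulting set has $\Psi(W)\ge Lf(\theta/L)-1$.
\end{proof}

\subsubsection{Merging Inputs and Outputs into One Partition}
Every output cell is also a macroscopic input, and such inputs may be uninformative. We make them rare.

\begin{lemma}\label{lem:embed}
Let $W\subseteq\Omega$ have size $M\ge L$, let $X\sim U_W$, and let $\psi$ be a map on $\Omega$ with at most $2M$ values. One can construct in polynomial time a partition $\pi$ with
\[
\EI(K^\pi)\ge I(X;\psi(Y))-\ln(5L)-1 ,
\]
in which at most a fraction $1/L$ of the blocks are not singletons.
\end{lemma}
\begin{proof}
Let $m=\lfloor M/L\rfloor\ge M/(2L)$. Collect the values of $\psi$ into at most $m$ groups, each of size at most $\lceil2M/m\rceil\le5L$. Let $\psi'(y)$ be the group of $\psi(y)$. Then
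\[
I(X;\psi'(Y))\ge I(X;\psi(Y))-\ln(5L).
\]
Let $\pi$ consist of the singletons of $W$ and the nonempty sets $\psi'^{-1}(j)\setminus W$. The block of $Y$ determines $\psi'(Y)$. A uniform block is a singleton of $W$ with probability at least $M/(M+m)\ge1-1/L$. Mutual information is concave in the input distribution, so
\[
\EI(K^\pi)\ge(1-1/L)\,I(X;\psi'(Y))\ge I(X;\psi'(Y))-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Compute $S$ by Lemma~\ref{lem:flat}. For each integer $\theta$ with $2L^2\le e^\theta\le n$, construct a partition by Lemmas~\ref{lem:code} and~\ref{lem:embed}. Among these partitions and the discrete one, return one with the largest effective information $E$.

For every integer $\theta\in[0,\ln n]$,
\[
E\ge Lf(\theta/L)-3\ln L-8 .
\]
If $e^\theta\ge2L^2$, this follows from the two lemmas and $2+\ln240<8$. Otherwise the right side is negative, because $Lf(\theta/L)\le\theta$.

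The definition of $g$ gives $g(t',s)\ge g(t,s)-(t-t')$ for $t'\le t$. Rounding $tL$ down to an integer therefore shows that $E\ge LV-3\ln L-9$. By Lemma~\ref{lem:flat}, \eqref{eq:IS}, and the Lipschitz bound for $\lambda$,
\[
L\lambda\bigl(C(K)/L\bigr)\le LV+1.6\bigl(1+\ln(1+L)\bigr)\le LV+2\ln L+3 .
\]
Together these prove \eqref{eq:lower}.
\end{proof}

\subsection{Chains That Attain the Law}
We use a consequence of the method of types \cite[Section~11.1]{CT}. Let $\hat P$ be the empirical distribution of $d$ independent samples from a distribution $u$ on $k$ letters. It has at most $\binom{d+k-1}{d}$ possible values, and each value $P$ has probability at most $e^{-dD(P\|u)}$. Hence
\begin{equation}\label{eq:types}
\E\,e^{dD(\hat P\|u)}\le\bigl(e(1+k/d)\bigr)^d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
\emph{Construction.} Take the extremal profile $(\kappa,\sigma)$ of Lemma~\ref{lem:profile} for $v$. Fix $S\subseteq\Omega$ of size $n=\lceil N^\kappa\rceil$. Put $J=\lfloor\sigma L\rfloor$ and $d_j=\lceil LNe^{-j}\rceil$ for integers $0\le j\le\kappa L$. Then
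\begin{equation}\label{eq:d}
LN^{1-\sigma}\le d_J\le4LN^{1-\sigma},\qquad nd_j\ge NL .
\end{equation}
For $x\in S$, let $K_j(x,\cdot)$ be the empirical distribution of $d_j$ uniform samples from $\Omega$, with all samples independent. For $x\notin S$, let $K_j(x,\cdot)=U_\Omega$. Set $K=\sum_j\Pr(J=j)K_j$.

For a partition $\pi$ with $k$ blocks, write $u_\pi(B)=|B|/N$ and
\[
D_{j,\pi}(x)=D\bigl((K_j)_\pi(x,\cdot)\,\|\,u_\pi\bigr).
\]
This divergence is zero for $x\notin S$. Let $r_j$ be the average of the rows of $K_j$ indexed by $S$. We claim that the samples can be chosen so that, for all $j$, all $\pi$, and all $W\subseteq S$,
\begin{align}
\sum_{x\in W}D_{j,\pi}(x)&\le|W|\bigl(1+\ln(1+k/d_j)\bigr)+3NL/d_j,\label{eq:A}\\
D(r_j\|U_\Omega)&\le3.\label{eq:B}
\end{align}
By \eqref{eq:types}, independence of the rows, and Markov's inequality, each instance of \eqref{eq:A} fails with probability at most $N^{-3N}$. There are at most $N\cdot N^N\cdot2^N\le N^{2N}$ instances. The distribution $r_j$ is empirical for $nd_j\ge NL$ samples, so \eqref{eq:types} shows that each instance of \eqref{eq:B} fails with probability at most $N^{-N}$. The total failure probability is at most $(N+1)N^{-N}<1$. Fix a successful choice.

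\emph{The capacity is large.} By \eqref{eq:B}, $I(U_S,K_j)\ge H(r_j)-\ln d_j\ge L-3-\ln d_j$. Revealing $J$ to the receiver adds at most $H(J)\le\ln(2L)$ nats. With \eqref{eq:d},
\[
C(K)\ge L-3-\E\ln d_J-\ln(2L)\ge L\,\E\sigma-2\ln L-3-\ln8 .
\]
This gives the stated bound, since $\E\sigma=\Lambda(v)$.

\emph{Every macroscale is poor.} Let $\pi$ have $k$ blocks. Put $k'=\min(k,n)$ and $t=\min((\ln k)/L,\kappa)$, so that $N^t\le k'\le2N^t$. We show, for each value of $\sigma$, that
\begin{equation}\label{eq:level}
\EI(K_J^\pi)\le Lg(t,\sigma)+6 .
\end{equation}
If $\sigma>t$, then $t<\kappa$, and $\EI(K_J^\pi)\le\ln k=tL$.

Suppose that $\sigma\le t$, and write $d=d_J$. Then $kd\ge NL$ by \eqref{eq:d}. Mutual information is at most the mean divergence of the rows from any fixed distribution. By this fact and convexity of divergence,
\[
\EI(K_J^\pi)\le\frac1k\sum_{A\in\pi}D\bigl(K_J^\pi(A,\cdot)\|u_\pi\bigr)\le\frac1k\sum_{A\in\pi}\max_{x\in A}D_{J,\pi}(x).
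\]
Choose a maximizer in $S$ from each block that meets $S$. There are at most $k'$ of them. By \eqref{eq:A} and concavity of the logarithm,
\[
\EI(K_J^\pi)\le\frac{k'}k\bigl(1+\ln(1+k/d)\bigr)+3\le4+\ln(1+k'/d)\le4+\ln\bigl(1+2N^{t+\sigma-1}\bigr).
\]
The last expression is at most $L(t+\sigma-1)^++6$, which proves \eqref{eq:level}.

Finally, $K^\pi$ is the mixture of the matrices $K_j^\pi$, and mutual information is convex in the channel. Hence $\EI(K^\pi)\le Lf(t)+6\le vL+6$.
\end{proof}

\subsection{Emergence under Dynamical Closure}
Singleton blocks have no closure defect. The partition in Theorem~\ref{thm:main}(i) therefore has one-step defect at most $1/L$ on average over the macroscopic intervention. Requiring a small defect at every state changes the problem completely.

\begin{theorem}[Hardness under closure]\label{thm:hard}
Fix $\varepsilon>0$ and $0\le\delta<1/6$. Given a rational stochastic matrix $K$ on $N$ states, it is NP-hard to distinguish the following cases.
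\begin{enumerate}
\item[(a)] Some $0$-closed partition has gain at least $(1-\varepsilon)\ln N$.
\item[(b)] Every $\delta$-closed partition other than the discrete one has negative gain.
\end{enumerate}
\end{theorem}

\begin{proof}
We reduce from positive one-in-three satisfiability, which is NP-complete \cite[Problem~LO4]{GJ}. An instance consists of $m$ distinct three-element subsets of $\{1,\dots,n\}$, called clauses, that cover all variables. It asks for values $x_u\in\{0,1\}$ with exactly one $1$ in each clause.

\emph{Construction.} Fix an integer $\nu\ge5$ with $3/\nu<\varepsilon$. Choose a prime $q\ge n+m+1$ that exceeds a sufficiently large constant depending on $\varepsilon$. Choose primes $R\in[q^2,2q^2]$ and $p\in[q^{\nu-2},2q^{\nu-2}]$. By Bertrand's postulate, all three can be taken polynomial in $n+m$. Asymptotic notation below refers to $q\to\infty$. There are four kinds of states.
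\begin{itemize}
\item \emph{Clock states} are pairs $(u,t)$ with $0\le u\le n$ and $t\in\mathbb Z_p$. The state $(u,t)$ moves to $(u,t+1)$.
\item \emph{Test states} are $a_0,\dots,a_m$. The state $a_0$ moves to $(0,0)$ with probability $2/3$ and to $(0,1)$ with probability $1/3$. For $j\ge1$, $a_j$ moves uniformly to the three states $(u,0)$ with $u$ in clause $j$.
\item \emph{Ring states} are $r_i$ with $i\in\mathbb Z_R$. Assign test states $s_i$ to them so that every test state is used. The state $r_i$ moves to $r_{i+1}$ with probability $2/3$ and to $s_i$ with probability $1/3$. Label $q^2$ of the ring states by the elements of $\mathbb F_q^2$.
\item \emph{Bulk states} are the $q^\nu$ polynomials $\phi$ over $\mathbb F_q$ of degree below $\nu$. The state $\phi$ moves uniformly to the $q$ ring states labelled $(z,\phi(z))$.
\end{itemize}
The supports of two bulk rows share at most $\nu-1$ states, as in the polynomial designs of Nisan and Wigderson \cite{NW}. We have $N=q^\nu(1+O(1/q))$, so the construction takes polynomial time.

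\emph{The microscopic attribute.} For a uniform bulk input, $H(X|Y)=H_0:=(\nu-1)\ln q$. Put
\[
F(k)=\ln k-q^\nu H_0/k,\qquad \eta=(R+m+1)(2L+1)/N .
\]
We claim that
\begin{equation}\label{eq:micro}
F(N)-\eta\le\EI(K)\le F(N).
\end{equation}
Indeed, $\EI(K)=L-H(X|Y)$ for $X\sim U_\Omega$. Conditioning on whether $X$ is a bulk state gives $H(X|Y)\ge q^\nu H_0/N$.

For the other direction, let $\alpha=(R+m+1)/N$ be the probability of a ring or test input. The indicator of this event has entropy at most $\alpha(1+L)$, and the event contributes at most $\alpha L$ to the conditional entropy. Outside the event, $Y$ tells whether $X$ is a bulk or clock state, and it determines $X$ in the latter case. Hence $H(X|Y)\le\eta+q^\nu H_0/N$, which proves \eqref{eq:micro}. For large $q$,
\begin{equation}\label{eq:sizes}
\EI(K)=\ln q+o(1)>\ln3,\qquad \eta<(p-1)/N .
\end{equation}

\emph{Satisfiable instances.} Given a solution, put $x_0=0$ and form the blocks
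\[
Z_t=\{(u,t'):t'+x_u=t\},\qquad t\in\mathbb Z_p .
\]
Add one block for the test states, one for the ring states, and one for the bulk states. The block $Z_t$ moves to $Z_{t+1}$. Every test state moves to $Z_0$ with probability $2/3$ and to $Z_1$ with probability $1/3$. The ring rows agree after aggregation, and so do the bulk rows. The partition is thus $0$-closed.

By concavity, its effective information is at least $\frac p{p+3}\ln p\ge(\nu-2)\ln q-o(1)$. Its gain is at least $(\nu-3)\ln q-o(1)\ge(1-\varepsilon)L$.

\emph{Unsatisfiable instances.} Let $\pi$ be $\delta$-closed and not discrete, and write $x\sim y$ for $\pi(x)=\pi(y)$. If $x\sim y$, the aggregated rows $K_\pi(x,\cdot)$ and $K_\pi(y,\cdot)$ are at distance at most $2\delta<1/3$. All non-bulk rows have entries in $\frac13\mathbb Z$. Therefore \emph{equivalent non-bulk states have equal aggregated rows}. In particular,
\begin{align}
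(u,t)\sim(u',t')&\ \Longrightarrow\ (u,t+1)\sim(u',t'+1),\label{eq:clock}\\
r_i\sim r_j&\ \Longrightarrow\ r_{i+1}\sim r_{j+1}\ \text{ and }\ s_i\sim s_j.\label{eq:ring}
\end{align}
For \eqref{eq:ring}, note that the block of $r_{i+1}$ is the unique block receiving mass at least $2/3$ from $r_i$.

\emph{Case 1: two distinct ring states are equivalent.} Since $R$ is prime, \eqref{eq:ring} makes all ring states equivalent, and then all test states. Suppose that $(0,0)\not\sim(0,1)$. Comparing $a_j$ with $a_0$ shows that exactly one variable $u$ of clause $j$ has $(u,0)\sim(0,1)$. This gives a solution, a contradiction.

Hence $(0,0)\sim(0,1)$, and the same comparison puts every $(u,0)$ in their block. By \eqref{eq:clock}, all clock states are equivalent. No transition enters a bulk state, so all outputs lie in at most three blocks. Thus $\EI(K^\pi)\le\ln3<\EI(K)$.

\emph{Case 2: the ring states lie in distinct blocks.} Each aggregated bulk row is uniform on $q$ blocks. Its distance from another aggregated bulk row is at least $1-(\nu-1)/q$. Its distance from an aggregated non-bulk row is at least $1-3/q$. Both numbers exceed $1/3$, so every bulk state is a singleton. For a bulk input, the output block determines the output state. If $\pi$ has $k$ blocks, conditioning as before gives
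\begin{equation}\label{eq:macro}
\EI(K^\pi)\le F(k).
\end{equation}

We next show that two distinct clock states are equivalent. Suppose not. Then the clock and test states have pairwise different aggregated rows, so they lie in distinct blocks. As $\pi$ is not discrete, some $r_i$ must be equivalent to a clock or test state. Such a state moves only to clock states, so $r_{i+1}$ is equivalent to a clock state. Comparing rows once more makes the test state $s_{i+1}$ equivalent to a clock state, a contradiction.

If the two equivalent clock states lie on one cycle, then \eqref{eq:clock} merges that whole cycle, because $p$ is prime. If they lie on different cycles, it merges $p$ disjoint pairs. In both cases $k\le N-p+1$. By \eqref{eq:micro}, \eqref{eq:sizes}, and \eqref{eq:macro},
\[
\EI(K)-\EI(K^\pi)\ge F(N)-F(k)-\eta\ge\ln\frac Nk-\eta\ge\frac{p-1}N-\eta>0 .\qedhere
\]
\end{proof}

\section{Examples}
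\subsection{Equal Capacities and Different Gains}
Let $N=s^2$ with $s\to\infty$. The following chains all have capacity $(\frac12+o(1))L$.

\paragraph{An absorbing chain.} Let $s$ states be absorbing, and let the remaining states all move to one of their own number. The microscopic effective information is $o(1)$. Merging the remaining states gives a $0$-closed partition whose mechanism is the identity on $s+1$ blocks. It attains the capacity $\ln(s+1)$.

\paragraph{An extremal chain.} For $v=1/4$, the profile \eqref{eq:extremal} has density
\[
\frac1{4\min(z,1-z)^2},\qquad \tfrac14\le z\le\tfrac34 .
\]
Its mean is $1/2$, while $f(t)=1/4$ throughout $[1/4,3/4]$. A small macroscale cannot use all the information in the precise transitions, and a large one loses the information in the diffuse transitions. Theorem~\ref{thm:main} gives $C=L/2+O(\ln L)$ and $\EI^\star=L/4+O(\ln L)$ for the associated chain. All but $\lceil N^{3/4}\rceil$ of its rows are uniform, so $\EI=o(1)$.

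\paragraph{A circulant chain.} On $\mathbb Z_N$, let $x$ move uniformly to $x,\dots,x+s-1$. The uniform input achieves capacity, so \eqref{eq:hoel} excludes a witness, as Hoel observed for symmetric channels \cite{Hoel2017}. The matrix is singular, and the spectral emergence score of \cite{Zhang2025} is therefore positive. That score does not certify a lift of effective information.

\begin{table}[htbp]
\centering
\caption{Limiting values divided by $\ln N$. All entries follow from the arguments above.}
\begin{tabular}{l|cccc}
\hline
Chain & $C$ & $\EI$ & $\EI^\star$ & Optimal gain\\
\hline
Absorbing & $1/2$ & $0$ & $1/2$ & $1/2$\\
Extremal & $1/2$ & $0$ & $1/4$ & $1/4$\\
Circulant & $1/2$ & $1/2$ & $1/2$ & $0$\\
\hline
\end{tabular}
\end{table}

\subsection{Independent Components}
For a fixed chain $K$ and its tensor powers,
\[
\EI^\star(K^{\otimes j})=jC(K)-o(j).
\]
The upper bound is \eqref{eq:hoel} with additivity of capacity. For the lower bound, fix a positive rate below $C(K)$. The channel coding theorem \cite[Chapter~7]{CT} gives a code $W$ of that rate, with distinct codewords, and a decoder $\psi$ with vanishing error. Fano's inequality gives $I(X;\psi(Y))\ge(1-o(1))\ln|W|$, and Lemma~\ref{lem:embed} loses only $O(\ln j)$. Thus partitions alone realize Hoel's coding analogy for independent components, although Theorem~\ref{thm:main}(ii) shows that they cannot do so in general.

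\section{Discussion}
\subsection{Advantages of the Results}
The capacity law bounds an optimization over all partitions from both sides in terms of one concave maximization. It also returns a partition, and hence a functor. The function $\lambda$ cannot be improved by any algorithm, because the chains in Theorem~\ref{thm:main}(ii) have no better partition.

The two theorems also measure the effect of the admissible class. With all partitions allowed, at most about a quarter of $\ln N$ is lost relative to capacity. With closure, almost everything can be lost. The unsatisfiable instances of Theorem~\ref{thm:hard} have $C\ge\ln p\ge(1-2/\nu-o(1))L$, while every $\delta$-closed partition has effective information at most $(1/\nu+o(1))L$. Moreover, unless $\mathrm P=\mathrm{NP}$, no polynomial-time test, spectral or otherwise, decides whether a closed witness exists. This bears on the objection that maximizing effective information may distort the dynamics \cite{EL2022}: imposing closure removes the distortion but makes even coarse approximation intractable in the worst case.

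\subsection{Limitations of the Results}
The theorems concern one attribute, finite state spaces, and a known transition matrix. They do not cover macroscopic models that freeze or discard variables. The capacity law describes the leading order in $\ln N$, and its unoptimized constants make \eqref{eq:lower} informative only for very large $N$.

The constant $1/4$ is sharp as a gap to capacity. We have not shown that it is the best additive error with which a polynomial-time algorithm can approximate $\EI^\star$, and Theorem~\ref{thm:hard} does not apply to unrestricted partitions. We also do not know the largest tolerance $\delta$ for which that theorem holds.

\section{Conclusion}
For effective information on finite Markov chains, the criterion of generalized emergence now has a quantitative theory of its witnesses. Capacity $c\ln N$ forces a macroscale with effective information $(\lambda(c)-o(1))\ln N$, this value is best possible, and such a macroscale can be found in polynomial time. If the macroscopic dynamics must be closed at every state, it is NP-hard to tell a nearly maximal gain from the absence of any witness.

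\begin{thebibliography}{99}
\bibitem{Hoel2013} E.~P. Hoel, L. Albantakis, and G. Tononi, ``Quantifying causal emergence shows that macro can beat micro,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~110, pp.~19790--19795, 2013.
\bibitem{LZ} K. Liu and J. Zhang, ``Generalized emergence through coarse-graining: A category-theoretic framework,'' arXiv:2611.29302, 2026.
\bibitem{Klein2020} B. Klein and E. Hoel, ``The emergence of informative higher scales in complex networks,'' \emph{Complexity}, 2020, arXiv:1907.03902.
\bibitem{Griebenow2019} R. Griebenow, B. Klein, and E. Hoel, ``Finding the right scale of a network: Efficient identification of causal emergence through spectral clustering,'' arXiv:1908.07565, 2019.
\bibitem{Zhang2025} J. Zhang, R. Tao, K.~H. Leong, M. Yang, and B. Yuan, ``Dynamical reversibility and a new theory of causal emergence based on SVD,'' \emph{npj Complexity}, 2025, arXiv:2402.15054.
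\bibitem{Liu2024} K. Liu, B. Yuan, and J. Zhang, ``An exact theory of causal emergence for linear stochastic iteration systems,'' \emph{Entropy}, vol.~26, 618, 2024.
\bibitem{Hoel2017} E.~P. Hoel, ``When the map is better than the territory,'' \emph{Entropy}, vol.~19, 188, 2017.
\bibitem{Bhatt2021} A. Bhatt, B. Nazer, O. Ordentlich, and Y. Polyanskiy, ``Information-distilling quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021, arXiv:1812.03031.
\bibitem{Bruno2026} R. Bruno and U. Vaccaro, ``The information bottleneck and the privacy funnel are NP-hard,'' arXiv:2610.22272, 2026.
\bibitem{Kiefer2021} S. Kiefer and Q. Tang, ``Approximate bisimulation minimisation,'' in \emph{Proc. FSTTCS}, 2021.
\bibitem{Spork2024} T. Spork, C. Baier, J.-P. Katoen, J. Piribauer, and T. Quatmann, ``A spectrum of approximate probabilistic bisimulations,'' arXiv:2407.07584, 2024.
\bibitem{Derisavi2003} S. Derisavi, H. Hermanns, and W.~H. Sanders, ``Optimal state-space lumping in Markov chains,'' \emph{Inf. Process. Lett.}, vol.~87, pp.~309--315, 2003.
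\bibitem{KS} J.~G. Kemeny and J.~L. Snell, \emph{Finite Markov Chains}. Van Nostrand, 1960.
\bibitem{BS} D. Bergemann and K.~H. Schlag, ``Pricing without priors,'' \emph{J. Eur. Econ. Assoc.}, vol.~6, pp.~560--569, 2008.
\bibitem{Li2025} C.~T. Li, ``Discrete layered entropy, conditional compression and a tighter strong functional representation lemma,'' arXiv:2501.13736, 2025.
\bibitem{Arimoto} S. Arimoto, ``An algorithm for computing the capacity of arbitrary discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, pp.~14--20, 1972.
\bibitem{Shannon1957} C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inf. Control}, vol.~1, pp.~6--25, 1957.
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{NW} N. Nisan and A. Wigderson, ``Hardness vs randomness,'' \emph{J. Comput. Syst. Sci.}, vol.~49, pp.~149--167, 1994.
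\bibitem{EL2022} F. Eberhardt and L.~L. Lee, ``Causal emergence: When distortions in a map obscure the territory,'' \emph{Philosophies}, vol.~7, 30, 2022.
\end{thebibliography}

\end{document}
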